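\documentclass[10pt]{amsart}
\usepackage{amssymb,mathrsfs,mathpazo,enumerate,hyperref}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\RH}{R\mathscr{H}om}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
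\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title{Higher rank stable pairs and the virtual class of the full moduli space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a projective Calabi-Yau threefold and let $\M$ be the projective moduli scheme of stable highly frozen triples $\OO_X(-n)^{\oplus r}\to F$. Under a descent assumption, Sheshmani constructed a virtual class on the open subscheme $\N$ where $H^1(F(n))=0$. We remove both the assumption and the vanishing condition. We construct a deformation invariant virtual class on all of $\M$ which extends his, and compute it in the integral Chow group, for every rank and curve class, in terms of Pandharipande-Thomas classes. We also show that the result cannot be lifted to obstruction theories. For every $X$ and every $r\geq2$ there are classes for which the semi-perfect obstruction theory of $\N$ does not extend to $\M$, even locally, and classes for which $\N$ has no symmetric perfect obstruction theory.
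\end{abstract}
\maketitle

\section{Introduction}
Pandharipande and Thomas (PT) \cite{PT} count curves on a Calabi-Yau threefold $X$ by means of stable pairs $\OO_X\to F$, where $F$ is pure of dimension one and the cokernel has finite length. Such a pair has the same deformations as the complex which it defines. This gives the projective moduli scheme $P_m(X,\beta)$ a symmetric obstruction theory, and hence deformation invariant counts.

Sheshmani \cite{She} proposed a theory of higher rank, based on \emph{highly frozen triples} $\OO_X(-n)^{\oplus r}\to F$. For $r\geq 2$ the complex can have more deformations than the triple. He therefore passed from the moduli scheme $\M$ to the open subscheme $\N$ on which $H^1(F(n))=0$. There he truncated the obstruction theory of complexes over affine charts. His main theorem produces a virtual class on $\N$, provided that the local obstruction sheaves satisfy a descent assumption.

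Gluing problems of this kind are now well understood. Kuhn, Liu and Thimm \cite{KLT} pull back a symmetric obstruction theory along a smooth morphism to an almost perfect obstruction theory in the sense of Kiem and Savvas \cite{KS}, and their theorem applies to $\N$. Mizyuk \cite{Miz} uses a similar construction for Quot schemes of points. The vanishing condition is the more serious restriction. It can make $\N$ non-proper for all large $n$ (Remark \ref{nonproper}), and then the virtual class has no degree. Nekrasov and Okounkov \cite[\S5.4]{NO} point out the extra deformations and take a torus localization formula as the definition of higher rank invariants. The recent higher rank series of \cite{PSY} is also defined by localization. Product formulas are known for small toric crepant resolutions, where a quiver description is available \cite{CR}. The higher rank PT invariants of Toda \cite{Toda} count different objects, whose zeroth cohomology is slope stable.

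Here we treat the whole of $\M$ on an arbitrary projective Calabi-Yau threefold. The virtual class is constructed in Part I. In Part II we compute it, and then use families of complete intersection curves to determine how far the construction can be improved. We now describe the two parts.

\section*{Part I (Theory)}
Let $X$ be a smooth connected projective threefold over $\CC$ with $K_X\cong\OO_X$ and $H^1(\OO_X)=0$. Write $\N^r(\beta,m)\subset\M^r(\beta,m)$ for the moduli schemes above, with $[F]=\beta$ and $\chi(F(n))=m$. A triple defines a point of the stack $\D$ of complexes on $X$. Let $\mu$ be the pullback to $\M$ of $(-1)^r\nu_\D$, where $\nu_\D$ is the Behrend function. We intersect the characteristic cycle of $\mu$ with the zero section, and call the result $[\M]^\vir$.

\begin{theorem*}[Theorem \ref{descent} and Theorem \ref{extension}]
For all $X$, $r$, $n$, $\beta$ and $m$ the following hold.
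\begin{itemize}
\item The descent assumption of \cite{She} is satisfied. The local truncations form a semi-perfect obstruction theory on $\N$ with obstruction sheaf $\Omega_\N$.
\item The class $[\M]^\vir\in A_0(\M)$ restricts on $\N$ to the virtual class of this theory. For $r=1$ it is the PT virtual class.
\end{itemize}
\end{theorem*}

The first statement is essentially a case of \cite{KLT}. We give a short direct proof, because we need the precise form of the gluing.

\section*{Part II (Calculations)}
Taking direct sums of $r$ stable pairs defines a morphism $\iota$ from products of PT moduli schemes to $\M$. Our main result is the following.

\begin{theorem*}[Theorem \ref{product} and Corollary \ref{series}]
For all $X$, $r$, $n$, $\beta$ and $m$, in the integral Chow group,
$$[\M^r(\beta,m)]^\vir=(-1)^{(r-1)m}\sum_{\substack{\beta_1+\dots+\beta_r=\beta\\ m_1+\dots+m_r=m}}\iota_*\Big(\prod_{i=1}^r[P_{m_i}(X,\beta_i)]^\vir\Big).$$
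The class is invariant under deformations of $X$, and the generating series of its degrees is
$$Z_r(q,v)=Z_{\mathrm{PT}}\big((-1)^{r-1}q,v\big)^r.$$
\end{theorem*}

Thus the localization formula, used as a definition in \cite{NO}, computes a class which is defined without reference to a torus. The proof combines results of Behrend \cite{Beh} and Toda \cite{Toda} with localization for MacPherson classes.

One would most like this class to come from a symmetric perfect obstruction theory on $\M$, as in rank one. That is false on every Calabi-Yau threefold, for two separate reasons.

\begin{theorem*}[Theorem \ref{noext} and Theorem \ref{noglue}]
Let $r\geq2$ and let $H$ be a very ample class on $X$.
\begin{itemize}
\item If $H^3\geq r+2$, no semi-perfect obstruction theory on $\M^r(H^2,H^3)$ restricts to the one on $\N^r(H^2,H^3)$.
\item For all $m\gg0$, the scheme $\N=\N^r(2H^2,m)$ has no perfect obstruction theory with obstruction sheaf $\Omega_\N$. In particular it has no symmetric perfect obstruction theory.
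\end{itemize}
\end{theorem*}

The second statement comes from a nonzero class in degree three. Joyce \cite[Example 2.17]{Joy} predicted obstructions in this degree for d-critical loci, and Bojko \cite[\S6.3]{Boj} discusses a related failure on fourfolds. Our class arises because the curves sweep out $X$: over the locus of curves missing a given point, the truncations do glue (Proposition \ref{misspoint}).

\section{Part I (theory)}
For a scheme $S$ let $\pi:S\times X\to S$ be the projection, and put $\RH_\pi=R\pi_*\RH$. Duals and pullbacks of complexes are derived. We fix a volume form on $X$, so that Serre duality reads $\RH_\pi(A,B)^\vee\cong\RH_\pi(B,A)[3]$. Tensoring with $\OO_X(n)$ identifies the moduli problem for any $n$ with that for $n=0$, so we take $n=0$ from now on.

\begin{defn}(\emph{Highly frozen triples})
A stable highly frozen triple of rank $r$ is a morphism $\phi:\OO_X^{\oplus r}\to F$ with cokernel of finite length, where $F$ is pure of dimension one or zero. Isomorphisms are required to be the identity on $\OO_X^{\oplus r}$. We write $I=[\OO_X^{\oplus r}\to F]$ for the associated complex, placed in degrees $0$ and $1$.
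\end{defn}

The triples with $[F]=\beta$ and $\chi(F)=m$ have a fine projective moduli scheme $\M=\M^r(\beta,m)$ \cite{Wan,Lin}. For a projective family of threefolds there is a proper relative moduli space \cite{Kol}. We have $\M^1(\beta,m)=P_m(X,\beta)$, and $P_0(X,0)$ is a point. Let $\N\subset\M$ be the open subscheme where $H^1(F)=0$. The quotient $[\N/\GL_r]$ is the stack of \emph{frozen triples} of \cite{She}. Families are denoted by $\FF$ and $\II$.

By purity, an endomorphism of $F$ which kills the image of $\phi$ is zero. Hence
\begin{equation}\label{neg}
\Ext^{<0}(I,F)=0.
\end{equation}

\begin{lemma}\label{cotangent}
For a morphism $S\to\M$, the ordinary pullback of the sheaf $\Omega_\M$ is $h^0\big(\RH_\pi(\II,\FF)^\vee\big)$.
\end{lemma}
\begin{proof}
Put $\DD=\RH_\pi(\II,\FF)$. By \eqref{neg}, $\DD^\vee$ has no cohomology in positive degrees. Let $S$ be affine and let $M$ be an $\OO_S$-module. The extensions of the family to the trivial square-zero extension of $S$ by $M$ are classified by $\Hom(\II,\FF\otimes\pi^*M)$ \cite[IV.3.2.12]{Ill}. This group is $\Hom(\DD^\vee,M)=\Hom(h^0(\DD^\vee),M)$. The identification is natural in $S$ and $M$, which proves the claim.
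\end{proof}

\subsection*{Triples as objects in the derived category}
Let $\D$ be the algebraic stack of objects $E\in D^b(X)$ with $\Ext^{<0}(E,E)=0$ \cite{Lie}. Tilting $\mathrm{Coh}(X)$ at the sheaves of dimension at most one gives the heart of a bounded t-structure,
\begin{equation}\label{heart}
\big\langle \mathrm{Coh}_{\geq2}(X),\ \mathrm{Coh}_{\leq1}(X)[-1]\big\rangle .
\end{equation}
Every $I$ lies in this heart, since $h^0(I)$ is torsion free and $h^1(I)$ has finite length. So we have a morphism $p:\M\to\D$. The next lemma is the form of the comparison in \cite{She} which we need.

\begin{lemma}\label{smooth}
The morphism $[\N/\GL_r]\to\D$ is an open immersion. Thus $p|_\N$ is smooth of relative dimension $r^2$, with relative tangent bundle $T_p=\mathfrak{gl}_r\otimes\OO_\N$.
\end{lemma}
\begin{proof}
At a point of $\N$ we have $\Ext^i(F,\OO_X)=H^{3-i}(F)^\vee=0$ for $i\leq2$. Hence $\Hom(I,\OO_X)=\Hom(\OO_X^{\oplus r},\OO_X)$, and $\Ext^i(I,\OO_X)=0$ for $i<0$ and for $i=1$.

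These last vanishings define an open substack of $\D$. Over it the sheaf $h^0(\RH_\pi(\II,\OO))$ is locally free and commutes with base change. Let $W$ be its dual, and let $\FF$ be the cone of the evaluation map $\II\to\pi^*W$. It is an open condition that the fibres of $\FF$ be sheaves, and then $\FF$ is a flat family. It is also open that $\pi^*W\to\FF$ be fibrewise a stable triple of the given type with $H^1(F)=0$. The cone is functorial there by \eqref{neg}. We obtain an open substack of $\D$ and a morphism from it to $[\N/\GL_r]$, inverse to the morphism induced by $p$.
\end{proof}

\section{Deformation-obstruction theories and the virtual fundamental class}
\subsection*{The theory of amplitude $[-2,1]$}
The stack $\D$ is the truncation of an open substack of the derived stack of perfect complexes on $X$, which is $(-1)$-shifted symplectic \cite{PTVV}. Pulling its cotangent complex back to $\N$ gives
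$$ob:\EE=\RH_\pi(\II,\II)[2]\longrightarrow p^*\LL_\D .$$
The complex $\EE$ is perfect of amplitude $[-2,1]$ and rank zero, and $\Cone(ob)$ has cohomology only in degrees $\leq-2$ \cite[\S1]{STV}. The underlying $2$-form gives the Serre duality isomorphism $\theta:\EE^\vee[1]\cong\EE$, together with a homotopy between $\theta$ and its transpose \cite[\S3.2]{PTVV}.

\begin{remark}
In \cite{She} this complex is written with a trace-free subscript. Scalars are automorphisms of frozen triples, so the trace part must be kept for $h^1(ob)$ to be an isomorphism. We keep it.
\end{remark}

\subsection*{The theory of amplitude $[-1,0]$ over $\N$}
We recall the truncation of \cite{She}, recording the homotopies which enter it. We work in the stable $\infty$-category of quasi-coherent complexes, so that morphisms form spaces. Let $\partial:\Omega_p[-1]\to p^*\LL_\D$ be the connecting map, whose cone is $\LL_\N$.

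\begin{defn}(\emph{Truncation data})
A truncation datum over an open set $U\subset\N$ consists of
\begin{enumerate}[(i)]
\item a map $\lambda:\Omega_p[-1]\to\EE$ over $U$, with a homotopy $ob\circ\lambda\simeq\partial$;
\item a null-homotopy of $\lambda^\vee\circ\lambda$, where $\lambda^\vee:\EE\cong\EE^\vee[1]\to T_p[2]$ is the transpose.
\end{enumerate}
Put $\KK=\Cone(\lambda)$. Then (i) gives a map $\KK\to\LL_U$ and (ii) gives a map $\KK\to T_p[2]$. The \emph{truncation} is the complex $\GG=\Cone(\KK\to T_p[2])[-1]$, with the composite $\GG\to\KK\to\LL_U$.
\end{defn}

A semi-perfect obstruction theory \cite[Definition 3.1]{CL} consists of perfect obstruction theories $\GG_\alpha\to\LL_{U_\alpha}$ on the members of an \'etale cover, and of isomorphisms between the sheaves $h^1(\GG_\alpha^\vee)$ on overlaps. These must preserve obstruction classes and satisfy the cocycle condition. The descent assumption of \cite{She} is that the homotopies comparing the truncations on overlaps can be chosen so that the cocycle condition holds.

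\begin{theorem}\label{descent}
\begin{enumerate}[(a)]
\item Over an affine open set, the space of truncation data is nonempty, connected and simply connected.
\item Each truncation $\GG\to\LL_U$ is a perfect obstruction theory of rank zero.
\item There is an isomorphism $\sigma:h^1(\GG^\vee)\cong\Omega_U$, natural in the truncation datum. Locally it is induced by a symmetric isomorphism $\GG^\vee[1]\cong\GG$.
\item The descent assumption holds. The truncations form a semi-perfect obstruction theory on $\N$, and $\sigma$ identifies its obstruction sheaf with $\Omega_\N$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Let $Q$ have cohomology only in degrees $\leq-2$. Since $U$ is affine,
$$\pi_i\,\mathrm{Map}(\Omega_p[-1],Q)=H^{1-i}(U,T_p\otimes Q)=0\qquad(i=0,1,2).$$
So the null-homotopies of any map $\Omega_p[-1]\to Q$ form a nonempty, connected and simply connected space. The choices in (i) form such a space, with $Q=\Cone(ob)$. For each of them the choices in (ii) form another, with $Q=T_p[2]$.

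(b) The cone of $\KK\to\LL_U$ is $\Cone(ob)$, and the cone of $\GG\to\KK$ is $T_p[2]$. Hence $\KK$ and $\GG$ are obstruction theories, and have no cohomology in positive degrees. In particular $\Omega_p|_z\to h^1(\EE|_z)$ is surjective at each closed point $z$. Dually, $h^{-2}(\EE|_z)\to T_p|_z$ is injective. Its kernel is $h^{-2}(\GG|_z)$, so the perfect complex $\GG$ has amplitude $[-1,0]$. Its rank is that of $\EE$.

(c) Dualizing $\KK\to T_p[2]$ gives a map $\Omega_p[-1]\to\KK^\vee[1]$ with cone $\GG^\vee[1]$. Its composite with $\KK^\vee[1]\to\EE^\vee[1]\cong\EE$ is $\lambda$, by the symmetry of $\theta$. Passing to cones gives a natural map $\GG^\vee[1]\to\KK$ with cone $T_p[2]$. On $h^0$ it is an isomorphism, which we take for $\sigma$.

Near a closed point, represent $\EE$ by a complex $E^\bullet$ of free modules which is minimal at that point, and represent the $2$-form by a cocycle. After shrinking, $\theta$ is a symmetric isomorphism of complexes. Represent $\lambda$ by a map $\Omega_p\to E^1$. Then $\lambda^\vee\circ\lambda$ is the zero chain map, and by (a) we may use the zero null-homotopy. We get
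$$\GG=\big[E^{-2}\to E^{-1}\oplus T_p\to E^0\oplus\Omega_p\to E^1\big].$$
The form $\theta$ and the pairing between $T_p$ and $\Omega_p$ define a symmetric isomorphism $\GG^\vee[1]\cong\GG$, which lifts the map $\GG^\vee[1]\to\KK$.

(d) Choose truncation data over an affine open cover. All overlaps are affine, because $\N$ is separated. By (a) we can join the two data on each double overlap by a path. This gives isomorphisms $\GG_\alpha\cong\GG_\beta$ over the cotangent complex, which therefore preserve obstruction classes. On a triple overlap the three paths form a loop, which is contractible by (a). So the isomorphisms satisfy the cocycle condition in the derived category, and hence on $h^1(\GG_\alpha^\vee)$. They commute with $\sigma$ by naturality.
\end{proof}

Over $\N$, neither the Calabi-Yau condition nor the triviality of the frozen sheaf is essential. The following is the analogue for curves of \cite[Theorem 1.1]{Miz}, and uses the same modification of the obstruction complex.

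\begin{prop}
Let $V$ be a vector bundle of rank $r$ on any smooth projective threefold, with canonical bundle $K$. The scheme of stable pairs $V\to F$ of class $(\beta,m)$ with $H^1(V^\vee\otimes F)=H^1(V^\vee\otimes F\otimes K)=0$ has a semi-perfect obstruction theory of virtual dimension $-rK\cdot\beta$.
\end{prop}
\begin{proof}
Let $p$ now be the map to the stack of sheaves. It is smooth, with $T_p=\pi_*(V^\vee\otimes\FF)$, and the obstruction theory of that stack pulls back to $\EE=\RH_\pi(\FF,\FF\otimes K)[2]$. In place of $\lambda^\vee$ use the map $\EE\to\pi_*(V^\vee\otimes\FF\otimes K)[2]$ given by precomposition with $V\to\FF$. Its target is a shifted vector bundle, and it is injective on $h^{-2}$ at each point by purity. The proofs of (a), (b) and the cocycle condition in (d) apply. The rank is $\chi(V,F)-\chi(V,F\otimes K)=-rK\cdot\beta$.
\end{proof}

We return to the Calabi-Yau threefold $X$.

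\begin{prop}\label{misspoint}
For $x\in X$ let $\N_x\subset\N$ be the open set where $x\notin\operatorname{Supp}F$. There is a truncation datum over all of $\N_x$. So the local truncations glue to a perfect obstruction theory on $\N_x$.
\end{prop}
\begin{proof}
Consider the open derived substack of complexes whose fibre $I|_x$ is an $r$-dimensional vector space in degree zero. It maps to $B\GL_r$ by $I\mapsto I|_x$, and $\N_x$ is open in the truncation of the associated frame bundle. The cotangent triangle of this frame bundle provides (i) globally. The transpose $\lambda^\vee$ is, up to sign and shift, the restriction map $\RH_\pi(\II,\II)\to\mathscr{E}nd(\II|_x)$.

This map is obtained by applying the functor $\Phi=R\pi_*(\RH(\II,\II)\otimes-)$ to $\OO_X\to\OO_x$. By duality $\lambda$ is obtained from $\OO_x[-3]\to\OO_X$, and $\lambda^\vee\circ\lambda$ from the composite $\OO_x[-3]\to\OO_x$. Now $\II=\OO^{\oplus r}$ near $\N_x\times\{x\}$. So on complexes supported at $x$, the functor $\Phi$ is $\mathfrak{gl}_r\otimes\OO_{\N_x}\otimes R\Gamma(-)$. Every map $\CC[-3]\to\CC$ is zero, and (ii) follows.
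\end{proof}

\subsection{Construction of the virtual fundamental class over $\M$}
For a constructible function $f$ on a quasi-projective scheme $Z$, let $c_0(f)\in A_0(Z)$ be the zero-dimensional part of its MacPherson class \cite{Mac,Ken}. We use the following known facts.
\begin{enumerate}[(F1)]
\item The map $c_0$ is additive and commutes with proper pushforward. For smooth $Z$ we have $c_0(\one_Z)=c_{\mathrm{top}}(T_Z)\cap[Z]$. Also $c_0$ commutes with external products \cite{Kwi}.
\item Let $Z$ be closed in a smooth variety $Y$. The characteristic cycle $\Ch(f)$ is a conic Lagrangian cycle in $\Omega_Y$, lying over $Z$, whose formation is local on $Y$. We have $c_0(f)=0^!\Ch(f)$ \cite[\S4.1]{Beh}.
\item If $Z$ has a symmetric obstruction theory, its obstruction cone in $\Omega_Y|_Z$ has cycle $\Ch(\nu_Z)$, where $\nu_Z$ is the Behrend function \cite[Corollary 4.15]{Beh}. Hence $[Z]^\vir=c_0(\nu_Z)$.
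\item Behrend functions are defined on algebraic stacks. If $p:\mathfrak A\to\mathfrak B$ is smooth of relative dimension $d$, then $\nu_{\mathfrak A}=(-1)^dp^*\nu_{\mathfrak B}$ \cite[\S4.1]{JS}.
\end{enumerate}

\begin{defn}(\emph{Virtual class of $\M$})
Put $\mu=(-1)^r\,p^*\nu_\D$, a constructible function on $\M$, and define
$$[\M]^\vir=0^!\Ch(\mu)=c_0(\mu)\in A_0(\M).$$
\end{defn}

The weight $\mu$ depends on all deformations of the complex $I$, including those which are not triples.

\begin{theorem}\label{extension}
The restriction of $[\M]^\vir$ to $\N$ is the Chang-Li virtual class of the semi-perfect obstruction theory in Theorem \ref{descent}. For $r=1$ we have $\mu=\nu_\M$, and $[\M]^\vir=[P_m(X,\beta)]^\vir$.
\end{theorem}
\begin{proof}
Embed $\M$ in a projective space $Y$. The bundle $\Omega_Y|_\N$ surjects onto the obstruction sheaf $\Omega_\N$. The obstruction cones of the local theories glue to a cone $C\subset\Omega_Y|_\N$, and the Chang-Li class is $0^![C]$; see \cite{CL} and \cite[\S2.2]{Jia}. Equality of cycles can be checked locally. So Theorem \ref{descent}(c) and (F3) give $[C]=\Ch(\nu_\N)$, as in \cite[\S3.2]{Jia}. By Lemma \ref{smooth} and (F4), $\nu_\N=(-1)^{r^2}p^*\nu_\D=\mu|_\N$. Hence $[C]$ is the restriction of $\Ch(\mu)$.

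Let $r=1$. By \cite[Theorem 2.7]{PT}, the deformations of any stable pair agree to all orders with the deformations of $I$ with fixed determinant. The determinant does not deform, since $H^1(\OO_X)=0$, and the automorphisms of $I$ are scalars. So $p$ is smooth of relative dimension one on all of $\M$, and $\mu=\nu_\M$ by (F4). The PT obstruction theory is symmetric, so (F3) applies.
\end{proof}

\section{Part II (Calculations)}
The torus $T=(\CC^*)^r$ acts on $\M$ by rescaling the summands of $\OO_X^{\oplus r}$. It does not change the isomorphism class of $I$, so $\mu$ is invariant. Direct sum defines a morphism of projective schemes
$$\iota:\coprod_{\substack{\beta_1+\dots+\beta_r=\beta\\ m_1+\dots+m_r=m}}\ \prod_{i=1}^rP_{m_i}(X,\beta_i)\longrightarrow\M^r(\beta,m).$$
Only finitely many of these products are nonempty. The next description appears in \cite{She,NO}.

\begin{lemma}\label{fixed}
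The morphism $\iota$ is injective on closed points, with image $\M^T$.
\end{lemma}
\begin{proof}
A direct sum is clearly fixed. Conversely, let $\phi=(\phi_1,\dots,\phi_r)$ be fixed, and choose $t\in T$ with distinct entries. There is a unique automorphism $\rho$ of $F$ with $\rho\phi_i=t_i\phi_i$ for all $i$. The endomorphism $\prod_i(\rho-t_i)$ kills the image of $\phi$, so it vanishes. Thus $F$ is the sum of the eigensheaves $F_i$, and each $\phi_i:\OO_X\to F_i$ is a stable pair. The decomposition is unique because $\rho$ is.
\end{proof}

The following lemma is an integral Chow version of a result of Weber \cite[\S6]{Web}, and we follow his reduction to the smooth case.

\begin{lemma}\label{localize}
Let a torus $T$ act on a projective scheme $Z$, and let $f$ be an invariant constructible function. Then $c_0(f)=c_0(f\cdot\one_{Z^T})$ in $A_0(Z)$.
\end{lemma}
\begin{proof}
Treating one factor at a time, we may take $T=\CC^*$. By equivariant resolution of singularities and induction on the dimension of the support, we may take $f=\rho_*\one_W$, where $W$ is smooth and projective and $\rho:W\to Z$ is equivariant. A fibre over a fixed point has the same Euler characteristic as its fixed locus. So $f\cdot\one_{Z^T}=\rho_*\one_{W^T}$.

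The vector field generating the action on $W$ has zero scheme $W^T$, which is smooth. Its derivative identifies the normal bundle with the moving part of $T_W|_{W^T}$, so the excess bundle is $T_{W^T}$. Therefore $c_{\mathrm{top}}(T_W)\cap[W]$ is the pushforward of $c_{\mathrm{top}}(T_{W^T})\cap[W^T]$. Now apply $\rho_*$ and (F1).
\end{proof}

\subsection{The partition function of highly frozen triples}
We need the Behrend function identity of Joyce and Song \cite{JS}, in the form proved for complexes by Toda \cite[Theorem 2.6]{Toda}. If $E_1$ and $E_2$ lie in the heart of a bounded t-structure on $D^b(X)$, then
\begin{equation}\label{JS}
\nu_\D(E_1\oplus E_2)=(-1)^{\chi(E_1,E_2)}\nu_\D(E_1)\,\nu_\D(E_2).
\end{equation}

\begin{theorem}\label{product}
In $A_0(\M^r(\beta,m))$ we have
$$[\M^r(\beta,m)]^\vir=(-1)^{(r-1)m}\sum_{\substack{\beta_1+\dots+\beta_r=\beta\\ m_1+\dots+m_r=m}}\iota_*\Big(\prod_{i=1}^r[P_{m_i}(X,\beta_i)]^\vir\Big).$$
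\end{theorem}
\begin{proof}
Write $P_i=P_{m_i}(X,\beta_i)$, and let $I_i$ be the complex of a point of $P_i$. The $I_i$ lie in the heart \eqref{heart}. Since $\chi(\OO_X)=\chi(F_i,F_j)=0$, Serre duality gives $\chi(I_i,I_j)=m_i-m_j$. Moreover
$$\sum_{i<j}(m_i-m_j)\equiv(r-1)m\pmod 2 .$$
By Theorem \ref{extension}, $\nu_\D(I_i)=-\nu_{P_i}(I_i)$. Applying \eqref{JS} repeatedly, we obtain
\begin{equation}\label{weights}
\mu(I_1\oplus\dots\oplus I_r)=(-1)^{(r-1)m}\prod_{i=1}^r\nu_{P_i}(I_i).
\end{equation}
Lemma \ref{fixed} gives $\mu\cdot\one_{\M^T}=\iota_*\iota^*\mu$. So $c_0(\mu)=\iota_*c_0(\iota^*\mu)$ by Lemma \ref{localize} and (F1). The theorem follows from \eqref{weights}, the compatibility of $c_0$ with external products, and (F3).
\end{proof}

Define
$$Z_r(q,v)=\sum_{\beta,m}\deg[\M^r(\beta,m)]^\vir\,q^mv^\beta ,$$
so that $Z_1=Z_{\mathrm{PT}}$.

\begin{cor}\label{series}
\begin{enumerate}[(a)]
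\item Let $\mathcal X\to B$ be a smooth projective family of Calabi-Yau threefolds over a smooth connected curve, and fix the Hilbert polynomial of $F$. The relative moduli space of highly frozen triples carries a class in $A_1$ whose Gysin restriction to each fibre is the virtual class of that fibre.
\item We have $Z_r(q,v)=Z_{\mathrm{PT}}((-1)^{r-1}q,v)^r$. The coefficient of each $v^\beta$ is the Laurent expansion of a rational function invariant under $q\leftrightarrow q^{-1}$.
\end{enumerate}
\end{cor}
\begin{proof}
For $r=1$, (a) is proved in \cite[\S2]{PT}. Take the external product of $r$ such classes and apply the Gysin map of the diagonal $B\to B^r$. This gives a class on the fibre product of the relative PT spaces, which restricts on each fibre to the product of the virtual classes. The relative direct sum morphism is proper, and proper pushforward commutes with Gysin maps. So (a) follows from Theorem \ref{product}. Taking degrees in that theorem gives the formula in (b). The last assertion follows from the case $r=1$ \cite[Theorem 1.1]{Bri}.
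\end{proof}

\begin{remark}(\emph{Relation to virtual localization})
The moving part of the virtual tangent space used in \cite{She} is the sum over $i\neq j$ of the classes $\chi(\OO_X,\OO_X)-\chi(I_i,I_j)$, with their $T$-weights. The $(j,i)$ term is minus the dual of the $(i,j)$ term, which has rank $m_j-m_i$. So the Euler class of the sum is $(-1)^{(r-1)m}$. Theorem \ref{product} is therefore the formula which Graber-Pandharipande localization \cite{GP} would give if $\M$ had an obstruction theory with this tangent space. The integer $n$ enters it only through $m=\chi(F(n))$.
\end{remark}

\begin{remark}(\emph{The weight of the sheaf})
Another natural extension of $\nu_\N$ to $\M$ is $\mu'=(-1)^{rm}\nu_\D(F)$, which depends only on the sheaf $F$. It gives the same class. Indeed $\mu'=\nu_\M$ in rank one \cite[Theorem 3.1]{Bri}. By \eqref{JS} for sheaves, $\mu'$ then satisfies \eqref{weights}, so $c_0(\mu')=c_0(\mu)$ by Lemma \ref{localize}.
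\end{remark}

\subsection{Application to complete intersection curves}
Let $L$ be very ample and $H=c_1(L)$. We have $H^1(L^{\otimes j})=H^2(L^{\otimes j})=0$ for all $j$, by Kodaira vanishing and our hypothesis on $X$. If $C$ is a curve cut out by two sections of $L$, the Koszul resolution gives
$$h^0(\OO_C)=1,\qquad h^0(L|_C)=h^0(L)-2 .$$
The curve has class $H^2$ and arithmetic genus $g=H^3+1$.

\begin{remark}\label{nonproper}
The scheme $\N^r(2H^2,m)$ is not proper for any $m\geq2g-1$. Take two disjoint smooth curves of the above kind, with effective divisors of degrees $2g-2$ and $m$. They define a stable pair, which we complete to a triple by zero sections. The triple lies in $\N$ when the first divisor is general, and leaves $\N$ when that divisor becomes canonical. In the notation of the Introduction, increasing $n$ only increases $m$.
\end{remark}

\subsubsection{The obstruction theory does not extend to $\M$}
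\begin{theorem}\label{noext}
Let $r\geq2$ and $H^3\geq r+2$. There is a point of $\M^r(H^2,H^3)$ with the following property. No \'etale neighbourhood $U$ of it has a perfect obstruction theory whose obstruction sheaf is isomorphic to $\Omega_U$ over the preimage $U^\circ$ of $\N$.
\end{theorem}
\begin{proof}
Let $C$ be a smooth curve as above, and note that $\chi(\omega_C)=H^3$. The Hilbert scheme is smooth at $C$: its tangent space $H^0(L|_C)^{\oplus2}$ has the dimension of the Grassmannian of pencils in $|L|$, an open subset of which maps injectively to it. A deformation of $\omega_C$ as a sheaf on $X$ is locally cyclic, so it is a line bundle on a flat deformation of $C$. Hence the moduli space $J$ of stable sheaves is, near $\omega_C$, a relative Picard scheme over a smooth base. In particular it is smooth there.

\'Etale locally on $J$ there is a universal sheaf $\FF$, and $R\pi_*\FF$ is represented by a complex
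$$t=(t_1,\dots,t_g):\OO_J^{\oplus g}\longrightarrow\OO_J$$
with $t$ vanishing at $\omega_C$. The derivative of $t$ along $\operatorname{Pic}(C)$ is the perfect pairing $H^1(\OO_C)\otimes H^0(\omega_C)\to H^1(\omega_C)$. So the $t_i$ are part of a coordinate system. A stable triple on one of these sheaves is a nonzero element of $H^0(F)^{\oplus r}$, up to scale. Thus $\M$ is \'etale locally the product of an affine space with
$$Z=\big\{(t,[\phi])\in\mathbb A^g\times\mathbb P(\mathrm{Mat}_{g\times r})\ :\ t\phi=0\big\},$$
and $\N$ corresponds to $t\neq0$.

The locus $t\neq0$ is smooth of the expected dimension $g+gr-1-r$, and the locus $t=0$ has dimension $gr-1$. So $Z$ is a reduced local complete intersection, in which $t=0$ has codimension $g-r\geq3$. Choose a point with $t=0$ and $\phi$ of rank one. The Jacobian of the $r$ equations has rank one there, so the point is singular.

Suppose that $E=[E^{-1}\to E^0]$ is an obstruction theory as in the statement, on a small neighbourhood $U$ of this point. The sheaf $h^0(E)=\Omega_U$ has projective dimension at most one. Hence $M=h^{-1}(E)$ is locally free. Over the smooth scheme $U^\circ$ the obstruction sheaf is $M^\vee$, so $M^\vee\cong\Omega_U$ there. By the Auslander-Buchsbaum formula, both sheaves have depth at least two along $U\setminus U^\circ$. So the isomorphism extends over $U$. Then $\Omega_U$ is locally free and $U$ is smooth, a contradiction.
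\end{proof}

\subsubsection{The truncations do not glue over $\N$}
We first construct a complete family of stable pairs with $H^1(F)=0$ whose curves sweep out $X$. Choose a general net in $|L|$. Its base locus is finite and reduced. Blowing it up gives a smooth threefold $S\subset X\times B$, where $B=\mathbb P^2$, with projections
$$b:S\to X,\qquad f:S\to B.$$
The morphism $f$ is flat. Its fibres are the base curves $C_t\subset X$ of the pencils in the net, and the general one is smooth. The volume form pulls back to a section $\varpi$ of $K_S$. It vanishes only on the exceptional divisors, which are sections of $f$.

Let $Y=S\times_BS$, with projections $q_1,q_2$. We embed $Y$ in $S\times X$ by $(q_1,bq_2)$. Let $\mathcal J\subset\OO_Y$ be the ideal of the diagonal $\Delta$. The line bundle $q_2^*K_S$ is the relative dualizing sheaf of $q_1$ twisted by $q_1^*f^*K_B$. So for a coherent sheaf $G$ on $Y$, Grothendieck duality gives
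\begin{equation}\label{GD}
Rq_{1*}\RH_Y(G,q_2^*K_S)=(Rq_{1*}G)^\vee\otimes f^*K_B[-1].
\end{equation}
Since $\Delta$ is a section of $q_1$, it also gives $\RH_Y(\OO_\Delta,q_2^*K_S)=\Delta_*f^*K_B[-1]$. Hence $\FF_1=\RH_Y(\mathcal J,q_2^*K_S)$ is a sheaf, flat over $S$, and there is an exact sequence
$$0\to q_2^*K_S\to\FF_1\to\Delta_*f^*K_B\to0 .$$
Let $\phi_1:\OO_{S\times X}\to\FF_1$ be the section $q_2^*\varpi$. If $s$ is a smooth point of $C_t$, the fibre of $\FF_1$ over $s$ is $\omega_{C_t}(s)$.

\begin{lemma}\label{sweep}
The section $\phi_1$ defines a family of stable pairs with $H^1(F)=0$ and $\chi(F)=g$. The composite
$$H^3(X,\OO_X)\longrightarrow H^3(S\times X,\OO)\xrightarrow{\ \phi_1\ }H^3(S\times X,\FF_1)$$
is nonzero.
\end{lemma}
\begin{proof}
The sheaf $\mathcal J$ is flat over $S$, and its fibres have no sections because $h^0(\OO_{C_t})=1$. So $Rq_{1*}\mathcal J$ is a vector bundle in degree one. By \eqref{GD}, $Rq_{1*}\FF_1$ is a vector bundle in degree zero. Each fibre $F$ is thus an extension $0\to\omega_{C_t}\to F\to\OO_s\to0$ with $H^1(F)=0$. The extension is not split, since $H^1(\omega_{C_t})\neq0$, and so $F$ is pure. The section has cokernel of finite length, and $\chi(F)=g$.

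Let $\cA=Rf_*\OO_S$, a perfect complex of rank $1-g$, and let $i:\OO_B\to\cA$ be the unit. Pulling back a generator of $H^3(\OO_X)$ by $b$ and multiplying by $\varpi$ gives a class
$$\eta\in H^3(S,K_S)=\Hom(\cA,K_B[2]).$$
It is nonzero because $b$ is birational. Since $i$ is an isomorphism on $H^0$, Serre duality on $B$ shows that $\eta_B=\eta\circ i\in H^2(K_B)$ is nonzero.

By flat base change there is a triangle $Rq_{1*}\mathcal J\to f^*\cA\xrightarrow{\epsilon}\OO_S$, in which $\epsilon$ is the counit. Under \eqref{GD}, the class in question is the restriction of $f^*\eta$ to $Rq_{1*}\mathcal J$. Suppose that it vanishes. Then $f^*\eta=u\circ\epsilon$ for some $u:\OO_S\to f^*K_B[2]$. Composing with $f^*i$ shows that $u=f^*\eta_B$. By adjunction, the equality $f^*\eta=f^*\eta_B\circ\epsilon$ becomes
$$(i\otimes1)\circ\eta=\mathrm{id}_\cA\otimes\eta_B\quad\text{in }\Hom(\cA,\cA\otimes K_B[2]).$$
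Taking traces gives $\eta_B=(1-g)\eta_B$. This is impossible, since $g>0$.
\end{proof}

\begin{theorem}\label{noglue}
Let $r\geq2$ and $m\gg0$, and put $\N=\N^r(2H^2,m)$. There is no perfect complex $E$ of amplitude $[-1,0]$ on $\N$ with
$$h^0(E)\cong\Omega_\N\cong h^1(E^\vee).$$
In particular $\N$ has no symmetric perfect obstruction theory, and the semi-perfect obstruction theory of Theorem \ref{descent} is not induced by a perfect one.
\end{theorem}
\begin{proof}
We add a constant stable pair to the family of Lemma \ref{sweep}, and restrict $E$ to the resulting family of triples.

\emph{Step 1: the second curve.} Let $\II_1$ be the complex of $\phi_1$, and put $\cG_{11}=h^0(\RH_\pi(\II_1,\FF_1)^\vee)$. Choose a nonempty finite set of closed points of $S$ meeting the closure of each associated point of $\cG_{11}$. Let $\Gamma\subset X$ be the union of the curves $C_{f(z)}$ for $z$ in this set. It contains the base points of the net. Choose a smooth curve $C_{t_0}\not\subset\Gamma$ and a point $y\in C_{t_0}\setminus\Gamma$.

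Let $C'$ be the intersection of two general members of $|L|$ through $y$. It is smooth and connected, it misses $\Gamma$, and its scheme-theoretic intersection with $C_{t_0}$ is the reduced point $y$. So $C'$ lifts to $S$, and $f|_{C'}$ is finite and is a closed immersion over a neighbourhood of $t_0$. The divisor $\Sigma=f^{-1}(f(C'))$ is integral, since it is flat over an integral curve and its fibre over $t_0$ is smooth and connected. By the choice of $\Gamma$, it contains no associated point of $\cG_{11}$.

Let $\phi_2:\OO\to\FF_2$ be the constant family over $S$ given by the stable pair $\OO_X\to\OO_{C'}((m-1)y)$. For $i\geq3$ put $\FF_i=0$. For $m\geq2g$ the direct sum of these $r$ families defines a morphism $S\to\N$. Put
$$A_i=R\pi_*\FF_i,\qquad R_{ij}=\RH_\pi(\FF_i,\FF_j),\qquad \DD_{ij}=\RH_\pi(\II_i,\FF_j).$$
The $A_i$ are vector bundles, and $\DD_{ij}$ is the cone of the map $R_{ij}\to A_j$ given by precomposition with $\phi_i$. By Lemma \ref{cotangent}, the pullback of $\Omega_\N$ to $S$ is
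$$\cG=\bigoplus_{i,j}\cG_{ij},\qquad\cG_{ij}=h^0(\DD_{ij}^\vee).$$
All summands other than $\cG_{11}$, $\cG_{12}$ and $\cG_{21}$ are locally free.

\emph{Step 2: the torsion of $\cG$.} The curves $C_t$ and $C'$ have no common component. So on each fibre $\Hom(F_1,F_2)=\Hom(F_2,F_1)=0$, and $R_{12}$ has amplitude $[1,2]$. It is acyclic away from $\Sigma$. Hence
$$R_{12}=\cT[-2],\qquad R_{21}=\cT'[-2],\qquad \cT'=\cT^\vee[1],$$
where $\cT$ and $\cT'$ are sheaves supported in $\Sigma$ with locally free resolutions of length one. In particular they are pure of dimension two. Near $f^{-1}(t_0)\times\{y\}$, the sheaves $\FF_1$ and $\FF_2$ are line bundles on smooth subvarieties of codimension two in $S\times X$. These meet transversally along $S\times_BC'$, which maps isomorphically to $\Sigma$ there. So $\cT$ and $\cT'$ are torsion free of rank one on $\Sigma$. In particular $\Hom(\cT,\cT)=\CC$.

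We claim that $\Hom(\cT,\cT')=0$ for $m\gg0$. Increasing $m$ by one adds the class of $\RH_\pi(\FF_1,\OO_{S\times\{y\}})$ to the K-theory class of $\cT$. By transversality this complex is a line bundle on the curve $f^{-1}(t_0)$, placed in degree two. So, for a fixed ample class $H_S$ on $S$, we have $H_S\cdot\ch_2(\cT)>0$ when $m\gg0$. A nonzero map $\cT\to\cT'$ would be injective, with cokernel of dimension at most one. This would force $H_S\cdot\ch_2(\cT')\geq H_S\cdot\ch_2(\cT)$, whereas $\ch_2(\cT')=-\ch_2(\cT)$. The claim follows.

Precomposition with $\phi_1$ and postcomposition with $\phi_2$ define maps
$$a:\cT[-2]=R_{12}\to A_2,\qquad c:A_1^\vee[-3]=\RH_\pi(\FF_1,\OO)\to R_{12}=\cT[-2].$$
The map $c$ is Serre dual to $R_{21}\to A_1$. Dualizing the triangles for $\DD_{12}$ and $\DD_{21}$ shows that $\DD_{12}^\vee=\cG_{12}$ and $\DD_{21}^\vee=\cG_{21}$ are sheaves, with exact sequences
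$$0\to\cT'\to\cG_{12}\to A_2^\vee\to0,\qquad 0\to\cT\xrightarrow{\ j\ }\cG_{21}\to A_1^\vee\to0 .$$
The second has extension class $\pm c[3]$. There are no nonzero maps from $\cT$ to a locally free sheaf, to $\cG_{11}$ (by Step 1), or to $\cG_{12}$ (by the claim). We conclude that
\begin{equation}\label{onlyj}
\Hom(\cT,\cG)=\CC\cdot j,\qquad j[-2]\circ c=0 .
\end{equation}

\emph{Step 3: the composite $a\circ c$ is nonzero.} Precomposition and postcomposition commute, so $a\circ c$ factors as
$$\RH_\pi(\FF_1,\OO)\xrightarrow{\ \phi_1\ }R\Gamma(\OO_X)\otimes\OO_S\xrightarrow{\ \phi_2\ }H^0(F_2)\otimes\OO_S .$$
The second map is the projection onto $H^0(\OO_X)\otimes\OO_S$ followed by a split injection. The $H^0(\OO_X)$ component of the first map is Serre dual to the map $H^3(\OO_X)\otimes\OO_S[-3]\to A_1$ induced by $\phi_1$. That map is nonzero by Lemma \ref{sweep}. So $a\circ c\neq0$.

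\emph{Step 4: conclusion.} Suppose that $E$ exists, and let $E_S$ be its pullback to $S$. Top cohomology commutes with pullback, so $h^0(E_S)\cong\cG\cong h^1(E_S^\vee)$. Dualizing $E_S\to\cG\to\cG_{12}=\DD_{12}^\vee$ gives a map
$$w:\DD_{12}\longrightarrow E_S^\vee .$$
The map $h^0(w)$ is the inclusion of the summand $A_2=\mathscr{H}om(\cG_{12},\OO_S)$ into $h^0(E_S^\vee)=\mathscr{H}om(\cG,\OO_S)$. So it is split injective. The map $h^1(w):\cT\to\cG$ is a multiple of $j$, by \eqref{onlyj}.

Both complexes have cohomology only in degrees $0$ and $1$. The connecting map $h^1[-2]\to h^0$ of the truncation triangle of $\DD_{12}$ is $\pm a$. Let $k$ be the corresponding map for $E_S^\vee$. Truncation triangles are natural, so
$$h^0(w)\circ a=\pm\,k\circ h^1(w)[-2].$$
Compose with $c$. The right hand side becomes zero by \eqref{onlyj}. Since $h^0(w)$ is split injective, $a\circ c=0$. This contradicts Step 3.
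\end{proof}

\end{document}
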